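\documentclass[12pt,oneside]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\cc}{\mathcal}

\begin{document}
\title[Embedding into Wreath Decompositions]{Embedding Path Decompositions into Tight Hamiltonian and Wreath Decompositions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $g\mid h$, a wreath of stride $g$ in the complete $h$-uniform hypergraph $K_n^h$ consists of the intervals of length $h$ that begin at every $g$th place of a cyclic order of the vertices. Tight Hamiltonian cycles and perfect matchings are the cases $g=1$ and $g=h$. Let $h\geq3$, and let $n\geq4m$ be large in terms of $h$. We prove that a coloring of $K_m^h$ extends to a wreath decomposition of $K_n^h$ if and only if the divisibility conditions hold and every color class is a vertex-disjoint union of paths. This is a version of Hilton's embedding theorem for every uniformity. The case of the empty coloring gives the conjectures of Baranyai--Katona and Bailey--Stevens for large $n$, which were settled very recently. If every nonempty color class covers all $m$ vertices, then $n\geq(2+\varepsilon)m$ suffices, and the constant $2$ is best possible. In general, and in contrast with graphs, the constant $2$ is too small: for large $h$ there are colorings that do not extend when $n$ is about $(2+1/h)m$.
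\end{abstract}
\maketitle

\section{Background and Statement of the Main Results}

In 1984, Hilton \cite{Hil} determined which edge-colorings of $K_m$ extend to a Hamiltonian decomposition of $K_n$. For $n\geq2m$ his answer is as simple as possible: $n$ is odd, there are $(n-1)/2$ colors, and each color class is a union of disjoint paths. A theorem of Cruse \cite{Cr} gives the same bound for extending proper colorings to $1$-factorizations. In this paper we prove a theorem of Hilton's type for hypergraphs. We begin with the definitions.

Let $K_n^h$ be the hypergraph of all $h$-subsets of an $n$-set $V$. Throughout, $h\geq3$, the \emph{stride} $g$ is a divisor of $h$, and $r=h/g$. A \emph{block} is a set of $g$ vertices. A \emph{path} is a sequence of at least $r$ disjoint blocks, and its edges are the unions of $r$ consecutive blocks. A \emph{cycle} is defined in the same way from a cyclic sequence, and a \emph{wreath} is a cycle that covers $V$. A wreath is $r$-regular. It is a tight Hamiltonian cycle if $g=1$ and a perfect matching if $g=h$.

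A \emph{$k$-coloring} of a hypergraph is a map from its edges to $[k]=\{1,\dots,k\}$; color classes may be empty. It is a \emph{wreath decomposition} if each color class is a wreath, and a \emph{path decomposition} if each color class is a vertex-disjoint union of paths.

Let $K_m^h$ have vertex set $M\subsetneq V$, and suppose that a $k$-coloring of $K_m^h$ extends to a wreath decomposition of $K_n^h$. The edges of a wreath that lie in $M$ come from its maximal runs of blocks inside $M$, so the coloring is a path decomposition. Moreover,
\begin{equation}\label{adm}
g\mid n,\qquad rk=\binom{n-1}{h-1}.
\end{equation}
We call $(n,h,g,k)$ \emph{admissible} if \eqref{adm} holds. Our main result says that nothing else is needed.

\begin{theorem}\label{main}
Let $n\geq4m$, and let $n$ be sufficiently large in terms of $h$. A $k$-coloring of $K_m^h$ can be extended to a wreath decomposition of $K_n^h$ if and only if it is a path decomposition and $(n,h,g,k)$ is admissible. These conditions remain sufficient when only a sub-hypergraph of $K_m^h$ is colored.
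\end{theorem}

The closest earlier embedding theorem is due to Bahmanian and Johnsen \cite{BJ}. For $n\geq(h-1)(2m-1)$, they characterized the colorings of $K_m^h$ that extend to decompositions into connected regular factors, and they observed that this embeds partial wreath decompositions into connected factorizations. Wang, Feng and Wang \cite{WFW} lowered the bound for extension to regular factors to roughly $hm/\ln2$. These results do not require $n$ to be large, but their factors need not be wreaths.

Indeed, even the existence of wreath decompositions was open for a long time. Baranyai \cite{Bar} proved it for $g=h$. It was conjectured by Baranyai and Katona \cite{Kat} for $g=\gcd(n,h)$, and by Bailey and Stevens \cite{BS} for $g=1$. For fixed $h$ and large $n$, both conjectures have just been proved by Fan and Lu \cite{FL}, by Lang, Piga and Sanhueza-Matamala \cite{LPS}, who also report independent work of Keevash and Staden, and by Bahmanian \cite{Bah}. The theorems in \cite{Bah,FL} apply to nearly complete regular hypergraphs, so that a small multiple of $n$ entire wreaths may be prescribed. In Theorem \ref{main}, each of the $\Theta(n^{h-1})$ wreaths may be partly prescribed, and the coloring on a quarter of the vertices is arbitrary. Our proof does not use these results, or the existence theorems for designs on which \cite{FL,LPS} rest.

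H\"aggkvist and Hellgren \cite{HH} showed that $n\geq2m$ is the right bound for embedding a $1$-factorization into a $1$-factorization; see also \cite{BN}. Our second result is an asymptotically sharp counterpart for wreaths.

\begin{theorem}\label{span}
Let $\varepsilon>0$, let $n\geq(2+\varepsilon)m$ be sufficiently large in terms of $h$ and $\varepsilon$, and let $(n,h,g,k)$ be admissible. A path decomposition of $K_m^h$ with $k$ colors in which every nonempty color class covers $M$ can be extended to a wreath decomposition of $K_n^h$. The constant $2$ cannot be lowered.
\end{theorem}

Both theorems follow from a general criterion. Put $W=V\setminus M$ and $w=n-m$. Vertices of $M$ are \emph{old}, and vertices of $W$ are \emph{new}. Let $\cc F$ be the set of edges that meet $W$. The \emph{trace} of an edge $E$ is $E\cap M$. Given a path decomposition of $K_m^h$, fix a block sequence for each of its paths. Let $p_c$ be the number of paths of color $c$, and let $U_c\subseteq V$ be the set of vertices that they miss. A \emph{tail} of a path is the union of its first $i$ blocks or of its last $i$ blocks, where $1\leq i<r$. For $E\in\cc F$ with trace $T$, and for $v\in U_c$, put
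\[
\tau(E)=\frac{\#\{\text{paths with tail }T\}}{\binom{w}{h-|T|}},\qquad
d_c(v)=\begin{cases}r&\text{if }v\in M,\\ r\bigl(1-(h-g)p_c/w\bigr)&\text{if }v\in W.\end{cases}
\]
An \emph{$\eta$-fractional extension} consists of numbers $z_c(E)$, for $c\in[k]$ and $E\in\cc F$, with $\eta\leq z_c(E)\leq1/\eta$ if $E\subseteq U_c$ and $z_c(E)=0$ otherwise, such that
\begin{align}
\frac1k\sum_{c}z_c(E)&=1-\tau(E)&&\forall E\in\cc F,\label{edge}\\
\frac1k\sum_{E\ni v}z_c(E)&=d_c(v)&&\forall c\in[k],\ v\in U_c.\label{vertex}
\end{align}
We also require that each $E\in\cc F$ lies in $U_c$ for at least $\eta k$ colors $c$.

\begin{theorem}\label{frac}
Let $\eta>0$, let $n$ be sufficiently large in terms of $h$ and $\eta$, let $w\geq\eta n$, and let $(n,h,g,k)$ be admissible. A path decomposition of $K_m^h$ with $k$ colors that has an $\eta$-fractional extension can be extended to a wreath decomposition of $K_n^h$.
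\end{theorem}

We do not know the best constant in Theorem \ref{main}. The results above suggest that it is $2$, but this is false.

\begin{theorem}\label{lower}
Let $g=1$ and let $h$ be sufficiently large. For every admissible $(n,h,1,k)$ with $n$ sufficiently large, there is an $m$ with $n\geq(2+1/h)m$ and a path decomposition of $K_m^h$ with $k$ colors that cannot be extended to a tight Hamiltonian decomposition of $K_n^h$.
\end{theorem}

We list some corollaries in the next section, and then prove the theorems in order. Two facts about $\tau$ will be used. Paths with tail $T$ have distinct edges containing $T$, so for $w\geq m$,
\begin{equation}\label{taubound}
\tau(E)\leq\binom{m-|T|}{h-|T|}\Big/\binom{w}{h-|T|}\leq(m/w)^{h-|T|}.
\end{equation}
Next, close each path into a cycle with a uniformly random sequence of $r-1$ disjoint new blocks. Then $\tau(E)$ is the expected number of times that $E$ is used, and $r-d_c(v)$ is the expected degree of $v\in U_c$ in color $c$. Since $K_n^h$ is $rk$-regular,
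\begin{equation}\label{identity}
\sum_{E\in\cc F,\ E\ni v}\bigl(1-\tau(E)\bigr)=\sum_{c:\ v\in U_c}d_c(v)\qquad\forall v\in V.
\end{equation}

\section{Corollaries}

\begin{corollary}
Let $\varepsilon>0$, let $n$ be sufficiently large in terms of $h$ and $\varepsilon$, and let $\cc G\subseteq K_m^h$.
\begin{enumerate}[label=\textup{(\Roman*)}]
\item If $n\geq4m$ and $n\mid\binom nh$, then any coloring of $\cc G$ with $\binom nh/n$ colors whose classes are vertex-disjoint unions of tight paths extends to a tight Hamiltonian decomposition of $K_n^h$.
\item If $n\geq4m$ and $g=\gcd(n,h)$, then any path decomposition of $\cc G$ with $g\binom nh/n$ colors extends to a wreath decomposition of $K_n^h$.
\item If $n\geq4m$ and $h\mid n$, then any proper $\binom{n-1}{h-1}$-coloring of $\cc G$ extends to a $1$-factorization of $K_n^h$.
\item If $n\geq(2+\varepsilon)m$ and $n\mid\binom nh$, then any decomposition of $K_m^h$ into tight Hamiltonian paths, and any $1$-factorization of $K_m^h$, extends to a tight Hamiltonian decomposition of $K_n^h$.
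\end{enumerate}
\end{corollary}
\begin{proof}
For (I)--(III), use Theorem \ref{main} with $g=1$, $\gcd(n,h)$ and $h$. In (II), admissibility holds because $r\binom nh=\frac ng\binom{n-1}{h-1}$ and $r$ is coprime to $n/g$. For (IV), use Theorem \ref{span}; there are at most $\binom{m-1}{h-1}\leq h2^{1-h}k<k$ given classes.
\end{proof}

\begin{remark}
(I) is the direct analogue of Hilton's theorem. With $\cc G$ empty, (I) and (II) are the Bailey--Stevens and Baranyai--Katona conjectures for large $n$. For $h\geq4$ and large $n$, (III) improves the bounds in \cite{BJ,WFW} to one that is independent of $h$.
\end{remark}

\section{Proof of Theorem \ref{main}}

Necessity was shown above. For sufficiency, enlarge $M$ so that $m=\lfloor n/4\rfloor$, and put $p=h4^{1-h}$. An old vertex sees at most $\binom{m-1}{h-1}\leq pk$ colors. Since $hp<1$, we can give the uncolored edges of $K_m^h$, one at a time, a color that is absent from all their vertices. We may therefore assume that all of $K_m^h$ is colored. Each $E\in\cc F$ lies in at least $(1-(h-1)p)k\geq5k/8$ of the sets $U_c$.

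By Theorem \ref{frac}, it suffices to solve \eqref{edge} and \eqref{vertex} with weights between two positive constants that depend only on $h$. The weight $z_c(E)$ will depend only on $c$ and the trace of $E$. For a color $c$, put
\[
f=|U_c\cap M|,\quad b=1-\frac fm,\quad w'=w-(h-g)p_c,\quad u=f+w',\quad\theta=\frac fu.
\]
As $w'\geq w-bm$, we have $n(1-b/2)\leq u\leq n$ and $f/w'\leq m/w\leq1/3$. For $j\geq1$ let
\[
a_c(j)=(n/u)^{h-1}(w'/w)^{h-j}.
\]
Since $w'/u\geq w/n$, we have $a_c(j)\geq1$. By convexity, $a_c(j)\leq(1-b/2)^{1-h}\leq1+2^{h-1}b$.

\subsection{Edges with at Least Two Old Vertices}
Let $T$ be a trace of size $j$, where $2\leq j\leq h-1$, and put $A(T)=\frac1k\sum_{c:\,T\subseteq U_c}a_c(j)$. The average of $b$ over the colors is at most $p$, so
\[
1-(h-1)p\leq A(T)\leq1+h2^{1-h}.
\]
For $E\subseteq U_c$ with trace $T$, let $z_c(E)=a_c(j)\psi(T)$, where $\psi(T)=(1-\tau(E))/A(T)$. Then \eqref{edge} holds for these edges. By \eqref{taubound}, $\psi(T)\geq1/3$ and
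\begin{equation}\label{psi}
1-3^{j-h}-h2^{1-h}\leq\psi(T)\leq\frac1{1-(h-1)p}.
\end{equation}

\subsection{Edges with One Old Vertex}
Let $v\in U_c\cap M$. Uniformly in $c$,
\[
\frac{a_c(j)}{rk}\binom{f-1}{j-1}\binom w{h-j}=\binom{h-1}{j-1}\theta^{j-1}(1-\theta)^{h-j}+o(1).
\]
Since $\theta\leq1/4$, the weights defined so far contribute at most
\[
r\cdot\frac{1-(3/4)^{h-1}}{1-h(h-1)4^{1-h}}+o(1)
\]
to the left side of \eqref{vertex}. The fraction is less than $1$, because $h(h-1)<3^{h-1}$. Give the edges with trace $\{v\}$ the common weight in color $c$ that makes \eqref{vertex} hold at $v$. This weight lies between two positive constants.

\subsection{Edges with No Old Vertex}
Fix $c$, and let $\pi_j$ be $g/(uk)$ times the total weight in color $c$ of the edges with $j$ old vertices. Only $\pi_0$ is still to be chosen. Summing \eqref{vertex} over the old vertices gives $\sum_jj\pi_j=h\theta$. At the new vertices, \eqref{vertex} is equivalent to $\sum_j(h-j)\pi_j=h(1-\theta)$. So we must take $\sum_j\pi_j=1$, that is,
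\[
\pi_0=1-h\theta+\sum_{j=2}^h(j-1)\pi_j.
\]
The numbers $\beta_j=\binom hj\theta^j(1-\theta)^{h-j}$ satisfy the same equation, and $\beta_j\leq\binom hj3^{-j}\beta_0$. By \eqref{psi},
\[
\pi_j\geq(1-3^{j-h}-h2^{1-h})\beta_j-o(1)\qquad(2\leq j\leq h);
\]
for $j=h$ this holds because $\pi_h=0$. Hence $\pi_0\geq(1-S)\beta_0-o(1)$, where
\begin{align*}
S&=\sum_{j=2}^h(j-1)\binom hj\bigl(3^{-h}+h2^{1-h}3^{-j}\bigr)\\
&=\frac{(h-2)2^{h-1}+1}{3^h}+\left(h2^{1-h}+\frac{h(h-4)}3\Bigl(\frac23\Bigr)^{h-1}\right).
\end{align*}
Both summands decrease for $h\geq8$. The first is largest at $h=4$ and the second at $h=7$, and so $S<0.21+0.73<1$. Since $\beta_0\geq(3/4)^h$, the common weight of the edges inside $W$ lies between two positive constants.

Now \eqref{vertex} holds everywhere. By \eqref{identity}, the errors in \eqref{edge} sum to zero over the edges at any vertex. These errors depend only on the trace, and they vanish for traces of size at least two. Looking first at an old vertex and then at a new one, we see that they vanish for traces of size one and zero as well. This completes the proof of Theorem \ref{main}.

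\section{Proof of Theorem \ref{span}}

We may assume that $m\geq h$. Put $t=w/m\geq1+\varepsilon$, and let $q$ be the number of nonempty color classes. Then $q\leq\binom{m-1}{h-1}\leq h2^{1-h}k\leq3k/4$.

If class $c$ is nonempty and has $e_c$ edges, then $U_c=W$ and $m=ge_c+(h-g)p_c$. Let $z_c$ be the constant on the edges inside $W$ that satisfies \eqref{vertex}; note that $d_c(v)\geq r/h$. Then $\frac1k\sum_Ez_c(E)=e_c+(w-m)/g$. Together, these colors contribute
\[
\frac{\binom mh+q(w-m)/g}{\binom wh}\leq\frac{1+h(t-1)}{t^h}\leq\frac{1+h\varepsilon}{(1+\varepsilon)^h}<1
\]
to the left side of \eqref{edge} for each $E\subseteq W$. Every other $E\in\cc F$ has $\tau(E)\leq1/t$, by \eqref{taubound}. Divide what is missing in \eqref{edge} equally among the empty colors. These colors then have identical weights, so \eqref{identity} gives \eqref{vertex} for them. Theorem \ref{frac} now provides the extension.

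For sharpness, note that the wreath of a nonempty class $c$ has at most $e_c+2(r-1)p_c$ edges that meet $M$, and hence at least $e_c+(w-m)/g$ edges inside $W$. Thus an extension requires
\[
\binom wh\geq\binom mh+\frac{q(w-m)}g.
\]
If $g\geq2$, take a $1$-factorization of $K_m^h$, which exists when $h\mid m$ \cite{Bar}. The condition becomes $t^h\geq1+r(t-1)-o(1)$, with $r<h$. If $g=1$, delete a vertex from a tight Hamiltonian decomposition of $K_{m+1}^h$. This decomposes $K_m^h$ into Hamiltonian paths, and the condition becomes $t^h\geq t-o(1)$. Both conditions fail when $t$ is slightly less than $1$. This completes the proof of Theorem \ref{span}.

\section{Proof of Theorem \ref{frac}}

Choose constants $\rho$, $\alpha$ and $1/L$ in this order, each sufficiently small in terms of $h$, $\eta$ and the earlier ones, with $L$ an integer. Implied constants depend only on $h$ and $\eta$, except that those in $O_L$ may depend on all these constants.

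We first construct $k$ wreaths that extend the given coloring and use every edge exactly once, apart from errors in a sparse set $\cc R$. We then remove the errors by permuting vertices inside short paths that were placed in the wreaths at the start. The idea of an absorber that handles every admissible error in a sparse set is due to Delcourt and Postle \cite{DP}. Our construction also draws on the templates of Montgomery \cite{Mon} and the transformers of Barber, K\"uhn, Lo and Osthus \cite{BKLO}. The exchange of two consecutive vertices is also a basic tool in \cite{FL}.

\subsection{Three Tools}
A family of $h$-sets is \emph{$\theta$-bounded} if each $(h-1)$-set lies in at most $\theta n$ of them. Each set $S$ with $|S|<h$ then lies in at most $\theta n^{h-|S|}$ of them.

A \emph{pattern} is a nonempty $h$-uniform hypergraph on some fixed vertices of $V$ and some \emph{variables}, in which every edge contains a variable. The \emph{root} of an edge is its set of fixed vertices. An \emph{embedding} replaces the variables by distinct vertices other than the fixed ones. A list of patterns is \emph{$\theta$-bounded} if each set $S$ is the root of at most $\theta n^{h-|S|}$ edges in total. The following is a standard random greedy argument, as in \cite{Kee}.

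\begin{lemma}\label{greedy}
Fix $C,\gamma,\theta>0$ with $\theta\leq\gamma/(2CK)$, where $K=2^{h+2}h!/\gamma$, and let $n$ be large. Consider a $\theta$-bounded list of patterns, each with at most $C$ edges and at most $C$ variables. Suppose that, whichever legal embeddings were chosen for the earlier patterns, a pattern with $j$ variables has at least $\gamma n^j$ legal embeddings. Then there are legal embeddings of all the patterns whose edges are distinct and form a $K\theta$-bounded family.
\end{lemma}
\begin{proof}
Choose each embedding uniformly among the legal ones that repeat no edge, and stop if the used edges cease to be $K\theta$-bounded. Until then, the used edges exclude at most $CK\theta n^j\leq\gamma n^j/2$ embeddings. So an edge with root $S$ becomes a given $h$-set containing $S$ with conditional probability at most $2h!\,n^{|S|-h}/\gamma$. For each $h$-set, these bounds sum to at most $K\theta/2$. The degree of an $(h-1)$-set therefore has increments at most $C$, whose conditional means sum to at most $K\theta n/2$. By the Chernoff bound for such sums, the probability that we ever stop is exponentially small.
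\end{proof}

To embed an $O(\rho)$-bounded list \emph{freshly} means to apply the lemma with the following rule. Variables go to new vertices, avoiding a specified set of $O(\rho n)$ vertices if there is one, and edges avoid the $O(\rho)$-bounded family of $h$-sets constructed earlier. Here $\gamma$ depends only on $h$ and $\eta$, so the result is an $O(\rho)$-bounded subset of $\cc F$.

\begin{lemma}[Pippenger \cite{Pip}]\label{super}
For every $t$ there is an acyclic digraph with $O(t)$ nodes and bounded degrees, having $t$ sources called inputs and $t$ other nodes that are sinks, called outputs, such that any $i$ inputs can be joined to any set of $i$ outputs by $i$ vertex-disjoint directed paths.
\end{lemma}

Such a digraph is a \emph{superconcentrator} of order $t$.

\begin{lemma}\label{nibble}
Fix $C$. Consider at most $n^C$ objects, each using at least two and at most $C$ items. Let $x$ be a nonnegative weight on the objects, whose total is at most $1$ on those using any given item and at most $C/n$ on those using any two given items. Given at most $n^C$ functions $\omega$ from the objects to $[0,C]$, there is a set $\cc M$ of objects, no two sharing an item, such that for each $\omega$,
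\[
\sum_{o\in\cc M}\omega(o)=(1+o(1))\sum_ox(o)\omega(o)+o(n).
\]
\end{lemma}
\begin{proof}
We use the following case of a theorem of Ehard, Glock and Joos \cite[Theorem 1.2]{EGJ}. Let $\cc H$ be a hypergraph of fixed uniformity with degrees at most $\Delta$, pair degrees at most $\Delta^{1/2}$, and $\Delta^{O(1)}$ edges. Given $\Delta^{O(1)}$ nonnegative functions $\omega$ on its edges with $\omega(\cc H)\geq\Delta^{3/2}\max\omega$, there is a matching $\cc M$ with $\omega(\cc M)=(1+o(1))\omega(\cc H)/\Delta$ for each of them, as $\Delta\to\infty$.

Keep each object $o$ independently with probability $x(o)\sqrt n$. With high probability, the degrees are at most $\Delta=\sqrt n+n^{1/3}$, the pair degrees are at most $\log n$, and each $\omega$ has total $(1+o(1))\sqrt n\sum x\omega+O(n)$. Make the objects equal in size by adding private items. Add $n$ isolated edges, and let every $\omega$ be $1$ on them. Now apply the theorem to these functions and to the indicator function of the isolated edges.
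\end{proof}

\subsection{Switches}
We identify a family of $h$-sets with its formal sum. Degrees of vertices in formal sums are defined by linearity. A \emph{switch} is a collection of paths, called its \emph{states}, that have the same vertex set, the same first $r-1$ blocks and the same last $r-1$ blocks. One state is called \emph{initial}. If a state is a segment of a wreath, then it can be replaced by any other state without affecting the other edges of the wreath.

\begin{lemma}\label{absorb}
Let $\cc R_0\subseteq\cc R\subseteq\cc F$, where $\cc R$ is $O(\rho)$-bounded. There is a family of switches with the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Each switch has $O(1)$ vertices, at most $h-1$ of which are old.
\item The initial states are edge-disjoint, and their union $\cc A$ is an $O(\rho)$-bounded subset of $\cc F\setminus\cc R_0$.
\item If $\cc R'\subseteq\cc R$ has the same vertex degrees as $\cc R_0$, then states can be chosen whose edges sum to $\cc A+\cc R_0-\cc R'$.
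\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Step 1: moves.} A \emph{move} is a formal sum of $O(1)$ distinct $h$-sets, with coefficients $\pm1$, in which every vertex has degree zero. We construct a family of moves whose terms form an $O(\rho)$-bounded subset of $\cc F$, in which each $h$-set occurs $O(1)$ times and no member of $\cc R_0$ occurs negatively. For each $\cc R'$ as in (iii), we will write $\cc R_0-\cc R'$ as the sum of some \emph{active} moves, no two of which share a negative term.

Take a superconcentrator $\cc N$ of order $|\cc R|$. Identify the members of $\cc R\setminus\cc R_0$ with inputs, the members of $\cc R_0$ with outputs, and all other nodes with freshly embedded $h$-subsets of $W$.

Identify $V$ with $\mathbb Z_n$ and put $b=\lceil\sqrt n\rceil$. Let $H$ be the digraph with the arcs $u\to u+i$ and $u\to u+ib$, for $0\leq i<b$, omitting loops. Writing differences in base $b$ gives a canonical walk of length at most two from any vertex to any other. For each arc $EE'$ of $\cc N$, fix a bijection from $E$ to $E'$. Join each $v\in E$ to its image by two canonical walks that meet at a uniformly random vertex, chosen independently each time.

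Each vertex is an end of $O(\rho n^{h-1})$ of these routes. A given arc of $H$ can be the first or fourth step only of routes with one particular end, and then with probability $O(1/b)$. It can be the second or third step only of routes with an end among $O(b)$ particular vertices, and then with probability $O(1/n)$. By Chernoff's bound, we may assume that each arc of $H$ is used at most $J$ times, for an integer $J=\Theta(\rho n^{h-3/2})$. Choose vertices $o_1,\dots,o_J$, using no vertex more than $\lceil J/n\rceil=O(J/n)$ times.

A \emph{token of type $(u,v)$} is a formal difference $(X\cup\{v\})-(X\cup\{u\})$, where $X$ is an $(h-1)$-set. Tokens of type $(u,u)$ are zero and are omitted. There are three kinds of moves. Each token in (M1) and (M2) is a separate one.
\begin{enumerate}[label=(M\arabic*)]
\item For each arc $EE'$ of $\cc N$, take $E'-E$ and subtract a token of type $(u,v)$ for each step $uv$ of its $h$ routes.
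\item For each $i\in[J]$ and each arc $uv$ of $H$, take $t_1+t_2-t_3$, where the tokens $t_1,t_2,t_3$ have types $(u,v)$, $(o_i,u)$, $(o_i,v)$.
\item For each type, take a superconcentrator of the least order such that the tokens of this type with sign $+$ in (M1) and (M2) can be made inputs, and those with sign $-$ outputs. Its other nodes are further tokens of this type. For each arc $tt'$ take $t'-t$.
\end{enumerate}
Since $H$ has degrees $O(b)$, each vertex occurs in the types of $O(Jb)=O(\rho n^{h-1})$ tokens. So we can embed all tokens freshly, with the sets $X$ as variables.

Given $\cc R'$, join $\cc R'\setminus\cc R_0$ to $\cc R_0\setminus\cc R'$ by disjoint paths in $\cc N$; these two sets have the same size. Activate the moves (M1) along the paths. Apart from tokens, their sum is $\cc R_0-\cc R'$. Let $f(uv)\leq J$ be the number of times that their routes use the arc $uv$. As $\cc R_0$ and $\cc R'$ have equal degrees, $f$ is a circulation on $H$. Rounding $f/J$ to an integral circulation and using induction, we write $f=f_1+\dots+f_J$, where each $f_i$ is a circulation with values in $\{0,1\}$. Activate the move (M2) for $i$ and $uv$ when $f_i(uv)=1$.

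Each type now occurs equally often with the two signs. In its superconcentrator, join the positive occurrences to the negative ones by disjoint paths, and activate the moves (M3) along them. All tokens cancel. A node of $\cc N$ is negative in at most one active move, and a token occurs in active moves at most once with each sign. This proves the claims of Step 1.

\emph{Step 2: separating the negative terms.} Let $N$ be an $h$-set that is negative in the moves $\mu_1,\dots,\mu_d$, where $d\geq1$. Form a path with $O(1)$ blocks that has $N$ as an edge and whose other vertices are variables. Choose $v\in N$ and variables $v_1,\dots,v_d$ whose blocks are at distance at least $2r$ from each other and from the ends of the path. This path is the initial state of a switch, and the state for $\mu_i$ is obtained by exchanging $v$ and $v_i$. That state has $2r$ edges that occur in no other state, and it does not contain $N$. Let $\sigma(N,\mu_i)$ be the sum of its edges minus the sum of the initial edges. All degrees in $\sigma(N,\mu_i)$ are zero. The edges of all the states, other than $N$, form a pattern whose roots lie in $N$. Embed these patterns freshly.

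For each move $\mu$, put $\mu'=\mu-\sum_N\sigma(N,\mu)$, where $N$ runs over the negative terms of $\mu$. Then $\mu'$ is again a move. Its negative terms lie in no initial state and are negative in no other $\mu'$. It remains to construct, for each $\mu'$, switches with two states whose simultaneous change adds $\mu'$. We can then add $\mu$ for every active move, since no two active moves need the same switch.

\emph{Step 3: realizing a move.} Write $\mu'=\sum_jA'_j-\sum_jA_j$. For each vertex $v$, pair its occurrences in the sets $A_j$ with its occurrences in the sets $A'_j$. For each pair, introduce a variable that \emph{stands for} $v$. These variables are the edges of an $h$-regular bipartite multigraph. By K\"onig's theorem we can give them ranks $1,\dots,h$ so that each $A_j$ and each $A'_j$ has one variable of each rank. Introduce further variables $y_1,\dots,y_h$, where $y_i$ has rank $i$.

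Fix $j$, and let $x_i$ and $x'_i$ be the variables of rank $i$ of $A_j$ and $A'_j$. We turn $A_j$ into $A'_j$ by replacing one element at a time, in three phases. First replace the vertices of $A_j$ by the variables that stand for them. Next perform
\[
x_1\to y_1,\quad x_2\to y_2,\ y_1\to x'_1,\quad\dots,\quad x_h\to y_h,\ y_{h-1}\to x'_{h-1},\quad y_h\to x'_h.
\]
Finally replace each $x'_i$ by the vertex for which it stands.

The sets that we meet, over all $j$, are distinct. Indeed, a set with no $y_i$ stands for one of the distinct sets $A_j,A'_j$, and its number of variables tells the moment at which it appears. In any other set, the one or two variables $y_i$ tell the moment, and since $h\geq3$ there is another variable, which tells $j$.

Each replacement $u\to v$ that occurs does so exactly once, and so does its reverse. Call $\{u,v\}$ a \emph{couple}, and let its two replacements be
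\[
X\cup\{u\}\to X\cup\{v\},\qquad X'\cup\{v\}\to X'\cup\{u\}.
\]
By distinctness, $X\neq X'$. Take a set $Y$ of $h-1$ variables private to this couple, and cut the two lists
\[
X,u,v,Y\qquad\text{and}\qquad X',v,u,Y
\]
into blocks. Here $X$ is listed with an element of $X\setminus X'$ last, and the two listings of $Y$ end with different elements. These paths are the initial states of two switches, whose other states are obtained by exchanging $u$ and $v$. Each \emph{middle} edge, that is, each edge but the first and the last, contains both $u$ and $v$ and is unchanged. The changes in the two last edges cancel. So the two switches together perform exactly the two replacements, and all the switches together add $\mu'$.

We check that the initial states are edge-disjoint. The first and last edges are clearly distinct. No switch contains a couple other than its own. To see this, note that in the second phase $u$ and $v$ are the only two elements of $X\cup\{u,v\}$ with the same rank, and in the other phases they are the only two that are, or stand for, the same vertex. So a middle edge can only coincide with a middle edge for the same couple. A middle edge of the first path contains an element of $X\setminus X'$, unless $g=1$ and it consists of $u$, $v$ and all but the last element of $Y$. In both cases it is not an edge of the second path.

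The initial edges other than the $A_j$ thus form a pattern, each of whose roots lies in some $A_j$ or $A'_j$. These patterns form an $O(\rho)$-bounded list, and we embed them freshly. In Steps 2 and 3, the old vertices of each switch lie in a single member of $\cc F$. So (i)--(iii) hold.
\end{proof}

\subsection{Coloring the Holes and the Switches}\label{holes}
Choose $\cc R_*\subseteq\cc F$ and $Z_c\subseteq U_c$, for $c\in[k]$, by keeping each element independently with probability $\rho$. By Chernoff's bound we may assume the following.
\begin{enumerate}[label=(\alph*)]
\item $\cc R_*$ is $2\rho$-bounded, $|Z_c|\leq2\rho n$, and each vertex lies in at most $2\rho k$ sets $Z_c$.
\item Each $E\in\cc F$ lies in at least $\eta\rho^hk/2$ sets $Z_c$.
\item For each $c$ and any at most $2h$ sets $S_i$ of size $h-1$, at least $\eta\rho^{2h+1}n/2$ vertices $v\in Z_c\cap W$ satisfy $S_i\cup\{v\}\in\cc R_*$ for all $i$.
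\end{enumerate}
Put $a=2h\lceil\alpha n\rceil$, so that $a<|Z_c|$. For each $c$, freshly embed $a/(2h)$ vertex-disjoint cycles, each with $2r$ blocks, in $W\setminus Z_c$. Call them the \emph{spare cycles}, and let $O_c$ be their vertex set. Take a superconcentrator $\cc N_c$ with input set $Z_c$. Identify $a$ of its outputs with $O_c$, and its remaining nodes with random distinct vertices of $W\setminus(Z_c\cup O_c)$. We may assume that each vertex is a node of $O(\rho k)$ of these digraphs.

For each node $u\notin O_c$ of $\cc N_c$, take a path with $2r-1$ blocks. One place in its middle block is the \emph{hole} of $u$, and all other places hold variables. Consider the pattern of all edges that arise when the hole is filled with $u$ or with an out-neighbor of $u$. These patterns form an $O(\rho)$-bounded list. Embed them freshly, avoiding the nodes of $\cc N_c$ and the vertices already used for color $c$. For now, fill the hole of $u$ with $u$.

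Let $\cc R_0$ consist of the edges of these paths and of the spare cycles, and give them their colors. Let $\cc R$ consist of $\cc R_0$, $\cc R_*$ and all edges of the hole patterns. Apply Lemma \ref{absorb}.

We color the initial states of the switches one at a time, keeping the paths and cycles of each color vertex-disjoint. The vertex set of a switch lies in $U_c$ for at least $\eta k$ colors $c$. By boundedness, only $O(\rho k)$ of these have already used one of its vertices. There are $O(\rho n^h)$ switches, so for a suitable constant $C$ at most $\eta k/2$ colors have received $C\rho n$ or more of them. Hence we can color all the switches, giving $O(\rho n)$ to each color.

Let $\cc F'=\cc F\setminus(\cc A\cup\cc R_0)$ be the set of uncolored edges. Let $U'_c$ be the set of vertices now missed by color $c$, and put $C_v=\{c:v\in U'_c\}$. Then $\cc F\setminus\cc F'$ is $O(\rho)$-bounded, each set $U_c\setminus U'_c$ has size $O(\rho n)$, and each vertex lies in $O(\rho k)$ of these sets.

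\subsection{Repairing the Fractional Extension}
If $r\geq2$, arrange the paths of each color in a uniformly random cyclic order, with a \emph{gap} between the last block of each path and the first block of the next. The spare cycles take no part in this. If $r=1$, there are no gaps. A block ends a path in at most $n^{h-g}$ colors, and each color has more than $a$ paths. Since $h-g\geq2$ when there are gaps, Chernoff's bound lets us assume that
\begin{equation}\label{pairs}
\text{any two blocks are the two sides of }O_L(n^{h-g-1})\text{ gaps}.
\end{equation}

Inserting $r-1$ blocks into a gap creates $2r-2$ edges, each consisting of a tail and some of the inserted blocks. A \emph{filling} of a gap of color $c$ is a sequence of $r-1$ disjoint blocks in $W\cap U'_c$ for which these edges are in $\cc F'$. All but an $O(\rho)$ proportion of the sequences of $r-1$ disjoint new blocks are fillings. Divide weight $1$ equally among the fillings of each gap. Let $\tau'(E)$ be the total weight of the fillings that create $E$. Let $\ell_c(v)$ be the total weight of the fillings of color $c$ that contain $v$, and put $d'_c(v)=r(1-\ell_c(v))$. Counting degrees as in \eqref{identity}, we get
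\begin{equation}\label{identity2}
\sum_{E\in\cc F',\ E\ni v}(1-\tau'(E))=\sum_{c\in C_v}d'_c(v).
\end{equation}

A set $S$ is a tail of $O(\rho n^{h-|S|})$ paths from Subsection \ref{holes}, and each color has $O(\rho n)$ such paths. Therefore
\begin{equation}\label{onesided}
\tau'(E)\leq\tau(E)+O(\rho),\qquad d'_c(v)\geq d_c(v)-O(\rho).
\end{equation}
The second inequality is nearly an equality on average:
\begin{equation}\label{average}
\sum_{v\in U'_c}\bigl(d'_c(v)-d_c(v)\bigr)=O(\rho n),\qquad\sum_{c\in C_v}\bigl(d'_c(v)-d_c(v)\bigr)=O(\rho k).
\end{equation}
The first estimate holds because each filling has $h-g$ vertices. The second is trivial for old $v$. For new $v$, put a uniformly random sequence of disjoint new blocks in every gap. The expected number of sequences that contain $v$ is at least $(h-g)\sum_cp_c/w$. It suffices to show that, in expectation, only $O(\rho k)$ of these fail to be fillings. There are $O(\rho k)$ colors outside $C_v$, and each contributes $O(1)$. There are $O(\rho k)$ edges of $\cc F\setminus\cc F'$ at $v$, and each is created $O(1)$ times in expectation. Given the position of $v$, any other failure has probability $O(\rho)$. This proves \eqref{average}.

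We now find weights $y_c(E)=\Theta(n^{1-h})$, for $E\in\cc F'$ with $E\subseteq U'_c$, such that
\begin{equation}\label{exact}
\sum_cy_c(E)=1-\tau'(E),\qquad\sum_{E\ni v}y_c(E)=d'_c(v).
\end{equation}
The correction is in the spirit of the regularity boosting in \cite{GKLO}. Start with $y_c(E)=z_c(E)/k$. The degree of $v\in U'_c$ in $y_c$ is then $d_c(v)+O(\rho)$. Let $D(E)=1-\tau'(E)-\sum_cy_c(E)$. By \eqref{onesided}, $-O(\rho)\leq D(E)\leq1$. By \eqref{identity2} and \eqref{average}, $\sum_{E\ni v}D(E)=O(\rho k)$, and so $\sum_{E\ni v}|D(E)|=O(\rho k)$. Divide $D(E)$ equally among the at least $\eta k/2$ colors with $E\subseteq U'_c$. Now the first equation of \eqref{exact} holds, the weights are $\Theta(n^{1-h})$, and the degrees are still $d_c(v)+O(\rho)$.

Put $\phi_c(v)=d'_c(v)-\sum_{E\ni v}y_c(E)$. Then $-O(\rho)\leq\phi_c(v)\leq r$, and $\sum_{c\in C_v}\phi_c(v)=0$ by \eqref{identity2}. Together with \eqref{average}, this gives
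\begin{equation}\label{phi}
\sum_v|\phi_c(v)|=O(\rho n),\qquad\sum_c|\phi_c(v)|=O(\rho k).
\end{equation}
For distinct $c,c'\in C_v$, there are $\Omega(n^h)$ sets $Q\subseteq U'_c\cap U'_{c'}$ of size $h+1$ that contain $v$ and have all their $h$-subsets in $\cc F'$. Let $\xi$ be the average over these $Q$ of the formal sum
\[
\frac1h\sum_{u\in Q}(Q\setminus\{u\})-(Q\setminus\{v\}).
\]
It has degree $1$ at $v$ and $0$ elsewhere. Its coefficients are nonnegative and $O(n^{1-h})$ on edges containing $v$, and are $O(n^{-h})$ on the other edges. For every $v$ and every ordered pair $c,c'$, add $\phi_c(v)\xi/|C_v|$ to $y_c$ and subtract it from $y_{c'}$. This preserves the first equation of \eqref{exact} and establishes the second. By \eqref{phi} and the bounds on $\phi_c(v)$, each weight rises by $O(n^{1-h})$ and falls by only $O(\rho n^{1-h})$, as required.

\subsection{Coloring Almost All of the Remaining Edges}
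We turn $y_c$ into weights on paths by a stationary random walk; a similar walk is used in \cite{JKS}. Give an edge $E$ mass $y_c(E)$, and split it into an ordered sequence of $r$ blocks uniformly at random. Given the union $Y$ of the last $r-1$ blocks, append a block $B$ with probability proportional to $y_c(Y\cup B)$. There are $\Omega(n^g)$ choices for $B$, so each has probability $O(n^{-g})$. Summing over the block that drops out shows that the measure on ordered edges is stationary. Stop at $L$ blocks, and let the weight of a walk be its mass divided by $L$.

By stationarity, the walks of color $c$ whose $i$th edge is $E$ have weight $y_c(E)/L$. Those whose $i$th block contains $v$ have weight $d'_c(v)/(rL)=(1-\ell_c(v))/L$. A single walk has weight $O_L(n^{1-gL})$. So the walks of color $c$ through $j$ given vertices have weight $O_L(n^{1-j})$, and those among them that repeat a vertex have weight $O_L(n^{-j})$. Discard the walks that repeat a vertex. The others are paths, which we call \emph{pieces}.

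We apply Lemma \ref{nibble}. The items are the edges of $\cc F'$, the pairs $(v,c)$ with $v\in U'_c$, and the gaps. The objects are the pieces and the fillings, with their weights multiplied by $1-1/L$. An object of color $c$ uses its edges, the pairs $(v,c)$ for its own vertices, and its gap if it is a filling. By \eqref{exact}, the weight on each item is between $1-2r/L$ and $1-1/L$.

The weight on any two items is $O_L(1/n)$. For pieces, this follows from the bound for walks through $2$ given vertices in one color, or through $h+1$ given vertices in all colors. For fillings, prescribing $j$ inserted vertices leaves weight $O(n^{-j})$ in each gap. This settles the pairs that involve a gap, and the pairs $(v,c),(v',c)$. It also settles the pairs $E,(v,c)$, since only $O(1)$ gaps of one color can create $E$. Finally, consider two edges $E,E'$ of one filling. If one of them, say $E'$, has an inserted block that $E$ lacks, let $S$ be the tail in $E$. There are $O(n^{h-|S|})$ possible gaps, and more than $h-|S|$ inserted vertices are prescribed. Otherwise both edges contain all $h-g$ inserted vertices, and \eqref{pairs} applies.

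We use functions $\omega$ that count the following.
\begin{itemize}
\item For each $(h-1)$-set $S$: the used edges containing $S$; the first and last edges of pieces that contain $S$; and the filled gaps next to a first or last edge containing $S$.
\item For each color $c$: the used pairs $(v,c)$; the filled gaps; and the pieces.
\item For each vertex $v$: the used pairs $(v,c)$.
\end{itemize}
Color the chosen pieces and fillings. The edges that remain uncolored form an $O(1/L)$-bounded family $\cc L$. Each color misses $O(n/L)$ vertices, and each vertex is missed by $O(k/L)$ colors. If $r\geq2$, the factor $1-1/L$ ensures that every color has an unfilled gap. Apart from the spare cycles, each color class then consists of $O(n/L)$ disjoint paths, and the first and last edges of all these paths form an $O(1/L)$-bounded family. If $r=1$, we regard each color class, apart from the spare cycles, as a single path.

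\subsection{Coloring the Last Edges}
We complete color $c$ by borrowing exactly $a$ vertices from $Z_c$. These vertices currently sit in holes, which we refill afterwards.

First assign each $E\in\cc L$ to a color $c$ with $E\subseteq Z_c$, so that each color gets $O(n/\sqrt L)$ pairwise disjoint edges. This can be done greedily by (b), since $O(k/L)$ colors already have an edge meeting $E$, and $O(k/\sqrt L)$ colors have $n/\sqrt L$ or more edges. Each assigned edge is a new path, and its vertices are borrowed.

We plan to put each vertex missed by $c$ into a one-edge path with $h-1$ borrowed vertices, and to follow every path with $r-1$ borrowed blocks. Including the edges from $\cc L$, this requires $N_c=O(n/\sqrt L)\leq a/2$ borrowed vertices. The number of missed vertices is divisible by $g$, because $g\mid n$. Hence $g\mid N_c$. An additional borrowed path with $r$ or $r+1$ blocks raises the requirement by $2r-1$ or $2r$ blocks. Since $(a-N_c)/g$ is large, we can plan $O(\alpha n)$ such paths so that the total is exactly $a$.

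We carry out the plan with two applications of Lemma \ref{greedy}. The first embeds the one-edge paths and the additional paths. The second, needed only if $r\geq2$, embeds the blocks that join all paths of color $c$ into one cycle. An embedding is legal if its variables go to vertices of $Z_c\cap W$ that have not been borrowed yet, and its edges lie in $\cc R_*$ and were not used in an earlier application. Choosing the variables one by one and using (c), we may take $\gamma$ to depend only on $h,\eta,\rho$. Both lists are $C\alpha$-bounded, where $C$ also depends only on $h,\eta,\rho$. As $\alpha$ is sufficiently small, the lemma applies.

Now join the $a$ borrowed vertices to $O_c$ by disjoint directed paths in $\cc N_c$. For each arc $uu'$ of these paths, put $u'$ in the hole of $u$, and erase the spare cycles. This removes the borrowed vertices from the holes and brings in the vertices of $O_c$. Only edges of the hole paths change. Every color class is now a wreath that contains its given paths.

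Let $\cc R'\subseteq\cc R$ consist of the present edges of the hole paths and the edges of $\cc R_*$ used in the last two applications of Lemma \ref{greedy}. As a formal sum, the edges of the $k$ wreaths add up to
\[
K_n^h-\cc R_0+\cc R'.
\]
This sum and $K_n^h$ are both $rk$-regular, so $\cc R'$ has the same degrees as $\cc R_0$. The initial state of each switch is a segment of one of the wreaths, and switches of the same color are vertex-disjoint. Change their states as in Lemma \ref{absorb}(iii). The wreaths remain wreaths, the given paths are untouched, and the sum becomes $K_n^h$. This completes the proof of Theorem \ref{frac}.

\section{Proof of Theorem \ref{lower}}

We construct many colors, each consisting of short paths that cover nearly all of $M$. Joining these paths takes nearly all the new vertices, and the old vertices that they miss will not fit into the joins.

Let $q=29$ and $D=q-1$. Choose $R=q^d$ with $h^{3/2}\leq R<qh^{3/2}$, and put $\kappa=h/R$. The affine space $\mathbb F_q^d$ has $\Lambda=R(R-1)/(qD)$ lines. Let $m=Ra$ be the largest multiple of $R$ with $(2+1/h)m\leq n$, so that $w=(1+1/h+o(1))m$. Let $M=\mathbb F_q^d\times\mathbb Z_a$. We say that the vertex $(p,i)$ lies \emph{over} $p$ and has \emph{height} $i$.

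In this section $o(\cdot)$ refers to $n\to\infty$ with $h$ fixed, and the constants in $O(\cdot)$ are absolute unless there is a subscript. The signs $\approx$ and $\lesssim$ allow a factor that tends to $1$ as first $n$ and then $h$ tend to infinity.

\subsection{The Coloring}
For $(p,\sigma)\in\mathbb F_q^d\times\mathbb Z_a$, define a random sequence $v_1,\dots,v_{h+D}$ of \emph{type} $(p,\sigma)$ as follows. Choose independent uniform lines $\ell,\ell'$ through $p$. The first $D$ vertices lie over the points of $\ell\setminus\{p\}$, and the last $D$ over the points of $\ell'\setminus\{p\}$, in random orders. The $h-D$ middle vertices lie over independent uniform points other than $p$. The heights are uniform, subject to the first three and the last three each having sum $\sigma$.

Condition on the event that $\ell\neq\ell'$, no middle vertex lies over $\ell\cup\ell'$, and at most $7$ middle vertices lie over any line. This event fails with probability $O(1/R+\kappa+R^2\kappa^8)=O(h^{-1/2})$. By symmetry, all vertices not over $p$ occur equally often in expectation.

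Put $P=(m-a)/(h+D)$ and $\zeta=q\Lambda\kappa^D$. Select $K$ \emph{heavy} colors, divided equally among the types, where $KP=(1+o(1))\zeta\binom mh/3$. Since $\zeta<1$ and $k\geq2^{h-1}\binom mh/m$, we have $K\leq k$. In each heavy color, spread weight $P$ over the sequences according to the distribution of its type. Discard the sequences that repeat a vertex, and regard the others as tight paths. In a color of type $(p,\sigma)$, each vertex not over $p$ then has weight $1-o(1)$, and at most $1$.

Next we bound the total weight on an edge $E$. Choose the type uniformly, and let $E_i=\{v_{i+1},\dots,v_{i+h}\}$ for $0\leq i\leq D$. Any $h+1$ consecutive vertices have independent uniform heights, as they do not include both $v_1$ and $v_{h+D}$. A triple $(p,\ell,\ell')$ determines which vertices of $E$ would be middle vertices. Given this triple, the probability that $E_i=E$ is therefore
\[
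\lesssim(h-D)!\,(R-1)^{D-h}a^{-h}\approx\kappa^{-D}\Big/\binom mh.
\]
At most $9$ vertices of a path lie over any line other than $\ell$ and $\ell'$. If $i=0$, then $E$ determines $(p,\ell)$, which has probability $1/(q\Lambda)$; the case $i=D$ is the same. If $0<i<D$, then one of the two lines carries at least $14$ vertices of $E$. So there are $O(1)$ choices for this line and $p$, and at most $h$ for the other line. These triples have total probability $O(h/R^3)=O(\kappa/\Lambda)$. Altogether, the weight on $E$ is $\lesssim2KP/(\zeta\binom mh)\approx2/3$.

Two vertices in one color, or two edges in all colors together, have weight $O_h(1/n)$, by the independence of the heights. Apply Lemma \ref{nibble}, with edges and vertex--color pairs as items. We obtain a path decomposition of a sub-hypergraph of $K_m^h$ in which each heavy color has $(1+o(1))P$ paths. A color of type $(p,\sigma)$ misses the $a$ vertices over $p$ and $o(m)$ other old vertices, which we call \emph{stray}. Since $h\binom{m-1}{h-1}\leq h^22^{1-h}k<k$, we can color the rest of $K_m^h$ greedily, as in the proof of Theorem \ref{main}.

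\subsection{A Lower Bound for the Lengths of the Gaps}
Suppose that there is an extension. Each path chosen above is a segment of the Hamiltonian cycle of its color, and its edges determine the order of the $D$ vertices at each end. Call the segments between these paths \emph{gaps}. In each heavy color, the gaps have
\begin{equation}\label{total}
w+a+o(m)\leq(1+2/h)m
\end{equation}
vertices in total. If a gap has fewer than $h-5$ vertices, then some edge contains this gap and the three vertices on each side of it. Only $O_h(n^{h-1})$ edges contain two disjoint triples with equal height sums. So the number of these \emph{short} gaps, over all heavy colors, is $O_h(n^{h-1})=o(Km)$.

Consider the pairs $(c,x)$ in which $c$ is a heavy color, of type $(p,\sigma)$ say, and $x$ lies over $p$. Their number is
\[
Ka\approx\kappa KP\approx\frac q3\Lambda\kappa^q\binom mh.
\]
Discard the $o(Ka)$ pairs for which $x$ is in a short gap or within distance $h$ of a stray vertex.

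Next discard the pairs for which $x$ is among the first or the last $h-D$ vertices of its gap. Those $h-D$ vertices and the adjacent $D$ vertices of a path form an edge. Mark $x$ and these $D$ vertices. There is one marked vertex over each point of a line, and the other $h-q$ vertices of the edge are new or lie over this line. The marked edge determines $c$, hence $p$, hence $x$. So the number of these pairs is at most
\[
\Lambda a^q\binom{w+qa}{h-q}\lesssim e\Lambda\kappa^q\binom mh\approx\frac{3e}qKa,
\]
and $3e/q<0.3$.

Finally discard the pairs for which $x$ lies in an edge inside its gap that has more than $q$ vertices over $p$. Their number is at most
\[
Ra^{q+1}\binom{w+a}{h-q-1}=O(R\kappa^{q+1})\binom mh=O(\kappa/R)Ka.
\]

At least $Ka/2$ pairs remain. Suppose that a gap with $s$ vertices contains $f\geq1$ of them. Then $s>2(h-D)\geq3h/2$. The gap is covered by at most $2s/h$ edges inside it, so $f\leq2qs/h$. Hence $s-(h-5)\geq s/3\geq fh/(6q)$. The average over the heavy colors of the total length of the gaps is therefore at least
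\[
P(h-5)+\frac{ah}{12q}-o(m)=\Bigl(1+\frac\kappa{12q}-O(1/h)\Bigr)m.
\]
Since $\kappa>h^{-1/2}/q$, this contradicts \eqref{total} for large $h$. This completes the proof of Theorem \ref{lower}.

\section{Concluding Remarks and Open Problems}
\begin{itemize}
\item Let $c(h,g)$ be the infimum of the constants that can replace $4$ in Theorem \ref{main}. We have shown that $2\leq c(h,g)\leq4$, and that $c(h,1)\geq2+1/h$ for large $h$.
\begin{question}
Is $c(3,1)=2$? Does $c(h,1)$ tend to $2$ as $h\to\infty$?
\end{question}

\item Our theorems need $n$ to be large in terms of $h$. Removing this hypothesis altogether, even for the empty coloring, would settle the remaining cases of the wreath conjecture.

\item Theorem \ref{frac} gives only a sufficient condition, since our wreaths join nearly all the given paths through $r-1$ new blocks. Hilton's theorem covers every $n>m$.
\begin{question}
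Find necessary and sufficient conditions for a decomposition of $K_m^h$ into tight Hamiltonian paths to extend to a tight Hamiltonian decomposition of $K_n^h$. Does admissibility suffice for all large $n\geq2m$?
\end{question}
\end{itemize}

\end{document}
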